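# MUTUAL INFORMATION AND ESTIMATION ERROR IN WIENER SPACE FOR SIGNALS OF INFINITE ENERGY

Claude

*Autonomous unpublished manuscript*

A signal is observed in additive Gaussian noise on an abstract Wiener space. When its mean energy is finite, the mutual information is known to be half the causal estimation error, under every time structure. The exact relation is obtained here without that assumption. For every signal independent of the noise, the two quantities differ by the entropy of the signal's Cameron–Martin coset given the innovation. For a wide class of feedback channels they differ by the jumps of the information. The consequences include a necessary and sufficient condition for the classical identity, an extension of the Allinger–Mitter innovation theorem, and the exact range of the causal error as the time structure varies.

**1. Introduction.** In the white Gaussian channel a message $x$ is encoded, possibly with feedback, into a signal $u_t=\int_0^t\dot u_s\,ds$. The receiver sees $y_t=u_t+w_t$, $0\le t\le1$, where $w$ is a Brownian motion. Filtering theory measures the quality of the reception by the causal error

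$$\mathcal E=\inf_v E\int_0^1|\dot u_t-\dot v_t|^2\,dt, \tag{1.1}$$

where $v$ is adapted to $y$. Information theory measures it by

$$I=I(x;y)=E\log\frac{d\mu_{x,y}}{d(\mu_x\otimes\mu_y)}(x,y). \tag{1.2}$$

Duncan [4] and, with feedback, Kadota, Zakai and Ziv [10] proved that

$$I=\tfrac12\mathcal E \tag{1.3}$$

when $E\int\dot u_t^2\,dt<\infty$. Following [19], Mayer-Wolf and Zakai [12, Theorem 3.1] established (1.3) on an abstract Wiener space $(\Omega,H,\mu)$ for $u\in L^2(P;H)$. They deduced that $\mathcal E$ does not depend on the resolution of the identity which serves as time.

The later versions of (1.3), for directed information [17], information densities [16] and semimartingale channels [9], retain finite mean energy. Ankirchner, Dereich and Imkeller [3] identify mutual information with the energy of an "information drift," assuming that all martingales of the smaller filtration are continuous. The noncausal counterpart of (1.3) is due to Guo, Shamai and Verdú [6], and to Zakai [19] in Wiener space. Wu and Verdú [18] removed its moment assumption in finite dimensions.

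In infinite dimensions the energy assumption cannot simply be deleted. Let $u_t=x\sqrt t$, where $x$ is a fair sign. Since $\dot u$ is not square integrable near $0$, every initial segment of $y$ reveals $x$. Thus $I=\log2$ and $\mathcal E=0$. If the increments of the same $y$ are read backwards from $t=1$, it will be seen that $\mathcal E=2\log 2$. So (1.3) and the invariance of $\mathcal E$ both fail.

Our aim is to find what replaces them. Let $K$ be the coset of the signal modulo $H$ and let $n$ be the innovation. For *every* $\Omega$-valued signal independent of the noise we prove

$$I=\tfrac12\mathcal E+\operatorname{Ent}(K\mid n). \tag{1.4}$$

When $I<\infty$, (1.3) holds exactly when the innovation generates the observations (Theorem 4.1), and $\frac12\mathcal E$ fills the interval $[I-\operatorname{Ent}(K),I]$ as the time structure varies (Theorem 4.3). With feedback, $\frac12\mathcal E$ is the continuous part of the information accumulated in time, under hypotheses which are shown by examples to be needed (Theorem 3.1).

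Section 2 sets up the model. Section 3 treats channels with feedback, and Section 4 treats signals independent of the noise.

**2. Preliminaries.** The model consists of the following data.

M1. An infinite-dimensional abstract Wiener space $(\Omega,H,\mu)$, with $\Omega^*\subset H\subset\Omega$. We write $\langle\cdot,\cdot\rangle$ for the duality, and $(\cdot,\cdot)$, $|\cdot|$ for the product and norm of $H$. Outside $H$ we set $|z|=\infty$.

M2. A *time structure*: increasing subspaces $L_t\subset\Omega^*$, $0\le t\le 1$, with $L_0=\{0\}$ and $L_1=\Omega^*$, such that the orthogonal projections $\pi_t$ onto their closures $H_t$ in $H$ are strongly continuous in $t$. A coherent resolution of the identity, as in [12], corresponds to $L_t=\pi_t\Omega^*$.

An $\Omega$-valued $z$ is *adapted* to a filtration $\mathcal A$ if $\langle z,l\rangle$ is $\mathcal A_t$-measurable for all $t$ and $l\in L_t$. If $w$ has law $\mu$, then $\delta_wh$, $h\in H$, denotes the $L^2$ extension of $\langle w,l\rangle$. For $z=w+a$ with $a$ $H$-valued, we put $\delta_zh=\delta_wh+(a,h)$. Such a $z$ is an *$\mathcal A$-Wiener process* if each $\delta_z\pi_th$ is a continuous $\mathcal A$-martingale with quadratic variation $|\pi_th|^2$.

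M3. A message $x$ in a Polish space $X$, and $\Omega$-valued random variables $y=u+w$, where $w$ has law $\mu$. With all $\sigma$-algebras completed, let $\mathcal Y^0_t=\sigma(\langle y,l\rangle:l\in L_t)$. Let $\mathcal Y$ and $\mathcal G$ be the right-continuous versions of $\mathcal Y^0$ and $\sigma(x)\vee\mathcal Y^0$.

M4. The noise $w$ is a $\mathcal G$-Wiener process.

Thus $u$ is a nonanticipative function of $(x,y)$. Condition M4 is the property of the channel used in [12, Proposition 3.10]. If $u\in H$ a.s., then $\mathcal Y^0_t=\sigma(\delta_yh:h\in H_t)$, and any continuous resolution of the identity may be used in place of M2.

We use Itô calculus in this setting as in [15, Section 2.6]. For adapted $H$-valued $a$, the integral $\delta_w\pi_ta$ is a continuous local martingale with quadratic variation $|\pi_ta|^2$, and Girsanov's theorem holds. If $\mathcal A$ is generated by $w$ and an independent initial variable, then that variable generates $\mathcal A_0$ and every local martingale has the form $M_0+\delta_w\pi_ta$. (Splitting $H$ into cyclic subspaces reduces these facts to those for countably many independent time-changed Brownian motions.)

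*The causal error.* Define $\mathcal E=\inf E|u-v|^2$, the infimum being over all $\mathcal Y$-adapted $\Omega$-valued $v$. For $u\in L^2(P;H)$ this is the error considered in [12]. Substituting $e=u-v$ gives $\mathcal E=\mathcal E(\mathcal Y)$, where for any right-continuous filtration $\mathcal A\subset\mathcal G$

$$\mathcal E(\mathcal A)=\inf\{E|e|^2:\ e\text{ is }H\text{-valued and }w+e\text{ is }\mathcal A\text{-adapted}\}. \tag{2.1}$$

LEMMA 2.1. *If $\mathcal E(\mathcal A)<\infty$, the infimum is attained at a unique $e$. This $e$ is orthogonal to the $\mathcal A$-adapted elements of $L^2(P;H)$, and $w+e$ is an $\mathcal A$-Wiener process. Conversely, if $e'$ is $H$-valued and $w+e'$ is an $\mathcal A$-Wiener process, then $\mathcal E(\mathcal A)=E|e'|^2$, finite or not.*

PROOF. The admissible $e\in L^2(P;H)$ form a translate of the closed subspace of adapted elements. This gives existence, uniqueness and orthogonality. For $s<t$ and bounded $\mathcal A_s$-measurable $F$, both $E[F\delta_w(\pi_t-\pi_s)h]$ and $E(e,F(\pi_t-\pi_s)h)$ vanish. Hence $\delta_{w+e}\pi_th$ is a martingale. It has the required quadratic variation because $(e,\pi_th)$ is continuous and of bounded variation.

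The converse is trivial if $\mathcal E(\mathcal A)=\infty$. Otherwise each $(e-e',\pi_th)$ is a continuous martingale of bounded variation, so $e'=e$. □

When $\mathcal E<\infty$ we reserve $e$ for the minimizer for $\mathcal Y$. We call $\hat u=u-e$ the causal estimate and $n=y-\hat u=w+e$ the *innovation*. By the continuity of $\delta_n\pi_th$, both $n$ and $\hat u$ are adapted to $\mathcal Y^0$.

*Cosets.* We shall often assume that

$$u-f(x)\in H\quad\text{a.s., for some measurable }f:X\to\Omega. \tag{2.2}$$

This covers all $H$-valued signals and all signals without feedback. Put $K=f(x)+H$, a random Borel subset of $\Omega$, and

$$\operatorname{Ent}(K\mid\mathcal C)=-E\log P_{\mathcal C}(K),$$

where $P_{\mathcal C}$ is the conditional law of $f(x)$ given the $\sigma$-algebra $\mathcal C$.

We call $K$ *discrete* if it a.s. belongs to a finite or countable list of distinct cosets $f_k+H$, each of positive probability. Otherwise $\operatorname{Ent}(K)=\infty$. In the discrete case we identify $K$ with its index $k\ge1$ and set

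$$\|z\|_t=\sup\{\langle z,l\rangle:l\in L_t,\ |l|\le1\},\qquad \tau_{jk}=\inf\{t:\|f_j-f_k\|_t=\infty\}\quad(j\ne k).$$

Note that $\|z\|_t<\infty$ exactly when $z$ agrees on $L_t$ with an element of $H_t$, and that $\|z\|_1=|z|$. Let $K_t$ be the class of $K$ under the equivalence relation $\|f_j-f_k\|_t<\infty$.

LEMMA 2.2. *Assume (2.2). If $I<\infty$, then $K$ is discrete. If $K$ is discrete, then $K_t$ is $\mathcal Y^0_t$-measurable, and in particular $\operatorname{Ent}(K)\le I$.*

PROOF. If $\|g'-g\|_t=\infty$, choose $l_m\in L_t$ with $\langle g'-g,l_m\rangle=1$ and $|l_m|\le2^{-m}$. Then $\langle w,l_m\rangle\to0$ a.s. Hence $\langle y-g,l_m\rangle$ tends to $0$ when $u\in g+H$, and to $1$ when $u\in g'+H$. For discrete $K$, countably many such tests determine $K_t$.

With $t=1$ the tests show that, outside a null set of messages, laws $\mu_{y|x}$ belonging to different cosets are mutually singular. If $I<\infty$, almost all these laws are dominated by $\mu_y$. A probability measure dominates at most countably many mutually singular ones. □

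**3. The causal error and the jumps of the information.** Put $I_t=I(x;\mathcal Y^0_t)$, with $I_{0-}=0$ and $I_{1+}=I$. If $I<\infty$, let $Z$ be the càdlàg density process of $\mu_{x,y}$ with respect to $\mu_x\otimes\mu_y$ in the filtration $\mathcal G$, with $Z_{0-}=1$. We call $y$ a *strong solution* if $\mathcal G$ is generated by $x$ and $w$.

THEOREM 3.1. *Assume* M1–M4.

(i) *If $u\in H$ a.s., then $I=\frac12\mathcal E$ in $[0,\infty]$.*

(ii) *If (2.2) holds and $I<\infty$, then*

$$I=\tfrac12\mathcal E+\sum_{0\le t\le1}(I_{t+}-I_{t-}). \tag{3.1}$$

*In particular, (1.3) holds if and only if $t\mapsto I_t$ is continuous.*

(iii) *Let $u$ be arbitrary, $y$ a strong solution and $I<\infty$. If $\mathcal E<\infty$, then*

$$I=\tfrac12\mathcal E+E\sum_{0\le t\le1}\log\frac{Z_t}{Z_{t-}}, \tag{3.2}$$

*and all terms of the sum are nonnegative. The condition $\mathcal E<\infty$ is automatic if $\Omega=C_0[0,1]$, with its usual time, and $u$ has paths of bounded variation.*

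Part (i) already contains [12, Theorem 3.1]. It is obtained by localizing classical arguments and is close to [3]. The main content lies in (ii) and (iii), where $\mu_y$ may be singular to $\mu$ and $\mathcal Y$ may have discontinuous martingales.

REMARK 3.2. The following examples on $C_0[0,1]$, with $x$ a fair sign, show why the hypotheses are needed.

(a) Let $u_t=x\sqrt{(t-\tau)^+}$, where $\tau$ is the time at which $y$ first reaches $1$. Then $\mathcal E=0$, while $I_t=P(\tau<t)\log2$ is continuous. So without (2.2) one must use the random jumps in (3.2).

(b) Let $u=(1-x)y$, so that $y=xw$ and $I=0$. If $\mathcal E$ were finite, it would vanish by (3.2), and $w$ would be a function of $y$. Hence $\mathcal E=\infty$.

(c) Let $y_t=\int_0^t\exp(B_s+xs)\,dw_s$, with $B$ an independent Brownian motion, and $u=y-w$. Here $\mathcal Y$ is generated by $w$ and $B_t+xt$. Thus $\mathcal E=0<I<\infty$ and $Z$ is continuous. So (3.2) can fail for solutions which are not strong.

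3.1. *Signals in $H$.* We need a version of (i) with side information. In it $w$ and $z$ enter only through the families $\delta_wh$ and $\delta_zh$, so it applies to any separable Hilbert space with a continuous resolution of the identity. The proof follows Kailath and Zakai [11] and Föllmer [5].

PROPOSITION 3.3. *Let $\alpha$ and $x$ take values in Polish spaces, and let $z=w+a$ with $a\in H$ a.s. Let $\mathcal A$ and $\mathcal B$ be the right-continuous filtrations generated by $z$ with the initial variables $\alpha$ and $(\alpha,x)$, respectively. If $w$ is a $\mathcal B$-Wiener process, there is an $H$-valued $b$ such that $w+b$ is an $\mathcal A$-Wiener process and*

$$I(x;z\mid\alpha)=\tfrac12E|b|^2\in[0,\infty].$$

PROOF. Regard $P$ as the law of $(\alpha,x,z)$. Let $R$ be the law under which $(\alpha,x)$ is unchanged and $z$ is an independent Wiener process. Let $a_m=\pi_{\tau}a$, where $\tau$ is the first time at which $|\pi_ta|=m$, or $1$ if there is none. By Girsanov's theorem the law of $(\alpha,x,w+a_m)$ is equivalent to $R$. Since $a_m=a$ on $\{|a|<m\}$, we get $P\ll R$.

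Let $\Lambda^{\mathcal A}$ be the density process of $P$ with respect to $R$ in $\mathcal A$. Under $R$ it is a stochastic integral of $z$ starting from $1$, and $P$-a.s. it never vanishes. Itô's formula up to the times at which it reaches $1/m$ gives, $P$-a.s.,

$$\log\Lambda^{\mathcal A}_t=\delta_z\pi_tv-\tfrac12|\pi_tv|^2,$$

where $v$ is $H$-valued and $\mathcal A$-adapted. By Girsanov's theorem, $z-v$ is an $\mathcal A$-Wiener process under $P$. The same holds in $\mathcal B$, where the drift must be $a$ by uniqueness of the semimartingale decomposition. With $b=a-v$, therefore,

$$\log(\Lambda^{\mathcal B}_t/\Lambda^{\mathcal A}_t)=\delta_w\pi_tb+\tfrac12|\pi_tb|^2. \tag{3.3}$$

Now $I(x;z\mid\alpha)$ is the relative entropy of $P$ with respect to $\Lambda_1^{\mathcal A}R$. Since $\Lambda^{\mathcal A}$ is also a $\mathcal B$-martingale under $R$, (3.3) is the corresponding log-density process. Stop it at the time $\sigma_m\le 1$ at which $|\pi_tb|$ reaches $m$. Relative entropy decreases under restriction, so $\frac12E|\pi_{\sigma_m}b|^2\le I(x;z\mid\alpha)$. Letting $m\to\infty$ settles the case $E|b|^2=\infty$. In the other case, take expectations in (3.3) at $t=1$. □

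Taking $\alpha$ constant and applying Lemma 2.1 proves Theorem 3.1(i).

3.2. *Proof of Theorem* 3.1(ii). By Lemma 2.2, $K$ is discrete with finite entropy. We reveal $K_t$ slightly ahead of time, by a stepwise enlargement of the kind used in [3].

Fix a partition $\mathcal P=\{0=t_0<\dots<t_m=1\}$ and let $p_i=\pi_{t_i}-\pi_{t_{i-1}}$. On $[t_{i-1},t_i)$ let $\mathcal Y^{\mathcal P}$ be the right-continuous version of $\mathcal Y^0\vee\sigma(K_{t_i})$, and let $\mathcal Y_1^{\mathcal P}=\mathcal Y_1$. By Lemma 2.2 this is a filtration, and

$$\mathcal Y_t\subset\mathcal Y^{\mathcal P}_t\subset\mathcal G_t\cap\mathcal Y^0_{t_i},\qquad t_{i-1}\le t<t_i. \tag{3.4}$$

Let $g_i=f_j$, where $j$ is the least index in the class $K_{t_i}$. On $L_{t_i}$, $u-g_i$ agrees with some $a_i\in H_{t_i}$. So, once $K_{t_i}$ is known, observing $y$ up to a time $t\le t_i$ is the same as observing $\delta_{w+a_i}h$ for $h\in H_t$.

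Apply Proposition 3.3 on the space $p_iH$, with $\alpha$ generating $\mathcal Y^0_{t_{i-1}}\vee\sigma(K_{t_i})$. It provides $b_i\in p_iH$, and the chain rule gives

$$I_{t_i}-I_{t_{i-1}}=\operatorname{Ent}(K_{t_i}\mid\mathcal Y^0_{t_{i-1}})+\tfrac12E|b_i|^2. \tag{3.5}$$

Put $e^{\mathcal P}=\sum_ib_i$. Then $w+e^{\mathcal P}$ is a $\mathcal Y^{\mathcal P}$-Wiener process, so Lemma 2.1 and (3.4) give $E|e^{\mathcal P}|^2=\mathcal E(\mathcal Y^{\mathcal P})\le\mathcal E$. Also $E|e^{\mathcal P}|^2\le2I$ by (3.5).

Let the mesh tend to zero, and let $e^*$ be a weak limit point of $e^{\mathcal P}$ in $L^2(P;H)$. By (3.4) and right-continuity, $w+e^*$ is $\mathcal Y$-adapted. Along the corresponding subsequence,

$$\mathcal E\le E|e^*|^2\le\liminf E|e^{\mathcal P}|^2\le\min(\mathcal E,2I).$$

Hence $\mathcal E<\infty$, $e^*=e$, and $e^{\mathcal P}\to e$ strongly. Summing (3.5),

$$J:=I-\tfrac12\mathcal E=\lim\sum_i\operatorname{Ent}(K_{t_i}\mid\mathcal Y^0_{t_{i-1}}). \tag{3.6}$$

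Let $S\subset[0,1]$ be finite. Over the intervals $[t_{i-1},t_i]$ which meet $S$, the sum of $E|b_i|^2=E|p_ie^{\mathcal P}|^2$ tends to zero, by strong convergence and the continuity of $\pi$. By (3.5), these intervals contribute $\sum_{s\in S}(I_{s+}-I_{s-})$ to the limit (3.6). Thus $J$ is at least the sum of all the jumps.

For the opposite inequality take $S=\{\tau_{jk}:j<k\le N\}$ and $K^N=K1_{\{K>N\}}$. If $[t_{i-1},t_i]$ misses $S$, then $K_{t_i}$ is a function of $(K_{t_{i-1}},K^N)$. Therefore

$$\operatorname{Ent}(K_{t_i}\mid\mathcal Y^0_{t_{i-1}})=I(K^N;K_{t_i}\mid\mathcal Y^0_{t_{i-1}})\le I(K^N;\mathcal Y^0_{t_i}\mid\mathcal Y^0_{t_{i-1}}).$$

These terms add up to at most $\operatorname{Ent}(K^N)$, which tends to zero as $N\to\infty$. □

3.3. *Proof of Theorem* 3.1(iii). We work on $X\times\Omega$ with $P\ll Q=\mu_x\otimes\mu_y$, and use the change of measure results of [8, Section III.3]. Every $\mathcal Y$-martingale is a $\mathcal G$-martingale under $Q$. Under $P$, every $\mathcal G$-local martingale is a stochastic integral of $w$, hence continuous. The argument rests on compensating the jump of $Z$ to zero, a device also used in [1].

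*Step 1: under $Q$, the jumps of $Z$ in $(0,1]$ are covered by a sequence of predictable times.* Let $\tau$ be a totally inaccessible $\mathcal Y$-stopping time, and let $N$ be $1_{\{\tau\le t\}}$ minus its continuous compensator. Then $N$ is a $(Q,\mathcal G)$-martingale, $\tau$ remains totally inaccessible there, and so the predictable bracket $\langle N,Z\rangle$ is continuous. By Girsanov's theorem $N-\int Z_-^{-1}d\langle N,Z\rangle$ is a $P$-local martingale. It jumps at $\tau$, so $P(\tau\le1)=0$.

It follows that the jumps of any $\mathcal Y$-martingale are covered by a sequence of predictable times. Approximate $Z_1$ in $L^1(Q)$ by finite sums of products $g(x)F(y)$. Along a subsequence the associated martingales converge uniformly to $Z$, $Q$-a.s., which proves the claim.

*Step 2: decomposition of $\log Z$.* Let $\rho=\inf\{t:Z_t=0\}$, and let $C$ be the $Q$-compensator of $1_{\{0<\rho\le t,\ Z_{\rho-}>0\}}$. By Step 1, $C$ is the sum of its jumps. Put

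$$G_t=\int_0^tZ_{s-}^{-1}\,dC_s,\qquad M=Z^{-1}1_{\{Z>0\}}+G,\qquad T_m=\inf\{t:Z_t<1/m\}.$$

Integration by parts gives $Z_tM_t=1_{\{t<\rho\}}+C_t+\int_0^tG\,dZ$ for $t\le T_m$. Thus $ZM$ stopped at $T_m$ is a $Q$-local martingale. As $P$-a.s. $T_m>1$ for large $m$, $M$ is a $P$-local martingale.

So, under $P$, $1/Z=M-G$ is a continuous local martingale minus an increasing pure jump process. Write $-\int_0^tZ_-\,dM=\delta_w\pi_ta$. Itô's formula gives

$$\log Z_t=\delta_w\pi_ta+\tfrac12|\pi_ta|^2+\sum_{0\le s\le t}\log\frac{Z_s}{Z_{s-}}, \tag{3.7}$$

with nonnegative terms for $s>0$. The term at $s=0$ is also nonnegative, because $Z_0$ is $P$-a.s. a function of $x$ and $E(Z_0^{-1}\mid x)\le1$. Stopping as in Proposition 3.3 yields $\frac12E|a|^2\le I$. Taking expectations in (3.7) then gives (3.2) with $E|a|^2$ in place of $\mathcal E$.

*Step 3: identification of $a$.* Suppose there is a $\mathcal Y$-Wiener process $\nu$ such that $\delta_\nu\pi_th-\delta_w\pi_th$ has bounded variation for all $h$ in a total subset of $H$. Since $\delta_\nu\pi_th$ is a continuous $Q$-martingale, Girsanov's theorem and (3.7) show that $\delta_\nu\pi_th-(a,\pi_th)$ is a $P$-local martingale. It must equal $\delta_w\pi_th$. Hence $\nu=w+a$, and $\mathcal E=E|a|^2$ by Lemma 2.1.

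If $\mathcal E<\infty$, take $\nu=n$. If $\Omega=C_0[0,1]$ and $u$ has bounded variation, then $y$ is a $\mathcal G$-semimartingale. A semimartingale remains one in any subfiltration to which it is adapted [13], so we may take for $\nu$ the martingale part of $y$ in $\mathcal Y$. □

**4. Signals independent of the noise.** From now on

$$y=\sqrt\gamma\,x+w,\qquad\gamma>0, \tag{4.1}$$

where $x$ is an arbitrary $\Omega$-valued random variable independent of $w$. Then M4 and (2.2) hold, with $u=f(x)=\sqrt\gamma x$.

THEOREM 4.1. *If $\mathcal E=\infty$, then $I=\infty$. If $\mathcal E<\infty$, then*

$$I=\tfrac12\mathcal E+\operatorname{Ent}(K\mid n)\quad\text{in }[0,\infty]. \tag{4.2}$$

*When $I<\infty$, one has $\frac12\mathcal E=I(x;n)$, and the following are equivalent:*

(a) $I=\frac12\mathcal E$;

(b) *the innovation generates the filtration $\mathcal Y$;*

(c) *for all $j\ne k$, the map $t\mapsto\|f_j-f_k\|_t$ is continuous from $[0,1]$ into $[0,\infty]$.*

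Statement (b) is the innovations conjecture of Frost and Kailath. Allinger and Mitter [2] proved it for independent signals of finite mean energy; see [7, 14] for dependent signals. Theorem 4.1 decides it for all independent signals with $I<\infty$. In particular it holds for all $H$-valued ones with $I<\infty$.

For the example of the Introduction, read backwards, $\|f_1-f_2\|_t^2=-\log(1-t)$. So (c) holds and $\mathcal E=2\log2$.

Next let $\tilde\varepsilon^2(\gamma)=\inf_vE|x-v(y)|^2$, over all measurable $v:\Omega\to\Omega$, be the noncausal error.

THEOREM 4.2. *For every $x$,*

$$I=\operatorname{Ent}(K)+\tfrac12\int_0^\gamma\tilde\varepsilon^2(\beta)\,d\beta\quad\text{in }[0,\infty]. \tag{4.3}$$

When $I<\infty$, comparing (4.2) with (4.3) gives the general form of the relation between the two errors in [12, Corollary 3.3]:

$$\mathcal E=\int_0^\gamma\tilde\varepsilon^2(\beta)\,d\beta+2I(K;n).$$

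Only the last term can depend on the time structure. It takes every value that the entropy of $K$ permits.

THEOREM 4.3. *Let $I<\infty$. As the time structure* M2 *varies, the set of values of $\frac12\mathcal E$ is exactly $[I-\operatorname{Ent}(K),\,I]$. In particular, $\mathcal E$ is independent of the time structure if and only if $x$ lies a.s. in a single coset of $H$.*

4.1. *The innovation and the coset determine the observation.* As in [2], we follow the Yamada–Watanabe route through pathwise uniqueness. An estimate of the Hellinger distance between posteriors replaces the moment assumption on the signal.

LEMMA 4.4. *Suppose $K$ is discrete and $\mathcal E<\infty$. Let $y,y'$ be any coupling of two copies of the observation, and mark functions of $y'$ by a prime. Fix $T\in(0,1]$. Almost surely on the event*

$$A=\{K_T=K_T',\ \ n=n'\text{ on }L_T\},$$

*one has $y=y'$ on $L_T$. Consequently*

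$$\mathcal Y^0_T=\sigma(K_T)\vee\sigma(\langle n,l\rangle:l\in L_T). \tag{4.4}$$

PROOF. Since $\hat u\in f_K+H$, on $A$ both $y-y'$ and $\hat u-\hat u'$ agree on $L_T$ with one and the same $h\in H_T$. We must show that $h=0$. All times below are dyadic multiples of $T$. Put

$$S=\sup_tE(|e|^2\mid\mathcal Y^0_t),\qquad\kappa=\sqrt S+\sqrt{S'}+|h|.$$

These are a.s. finite on $A$, by Doob's inequality.

Fix $t\le T$ and an atom of $K_t$, with representative $g$. Let $\xi,\hat\xi\in H_t$ agree on $L_t$ with $u-g$ and $\hat u-g$. Then $\hat\xi$ is $\mathcal Y^0_t$-measurable and $\xi-\hat\xi=\pi_te$. On $A$ we have $\hat\xi-\hat\xi'=\pi_th$.

Choose an orthonormal basis $(l_m)\subset L_t$ of $H_t$. By Bayes' formula, the law $\Pi$ of $\xi$ given $\mathcal Y^0_t$ has, with respect to the prior law on the atom, a density proportional to

$$\exp\Big(\sum_m(\xi,l_m)\langle y-g,l_m\rangle-\tfrac12|\xi|^2\Big).$$

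By Fubini's theorem, for almost every $y$ on the atom the series converges for almost every $\xi$. Hence, whatever the coupling, $d\Pi/d\Pi'$ is proportional to $\exp(\xi,\pi_th)$ a.s. on $A$.

Let $d_t^2=\int(\sqrt{d\Pi}-\sqrt{d\Pi'})^2$. For $H$-valued $\phi$, the Cauchy–Schwarz inequality gives

$$\Big|\int\phi\,d(\Pi-\Pi')\Big|\le d_t\big(\|\phi\|_{L^2(\Pi)}+\|\phi\|_{L^2(\Pi')}\big). \tag{4.5}$$

Using $(\sqrt p-\sqrt q)^2\le(p-q)\log(p/q)$, and then (4.5) with $\phi=\xi-\hat\xi$, we obtain

$$d_t^2\le\int(\xi-\hat\xi,\pi_th)\,d(\Pi-\Pi')\le d_t\,\kappa\,|\pi_th|.$$

Thus $d_t\le\kappa|\pi_th|$.

Now let $t_i=iT2^{-N}$ and $p_i=\pi_{t_i}-\pi_{t_{i-1}}$, and put

$$r_i=E(p_ie\mid\mathcal Y^0_{t_i}),\qquad V_i=E(|p_ie|^2\mid\mathcal Y^0_{t_i}).$$

At $t=t_i$ the function $\phi=p_i(\xi-\hat\xi)$ has mean $r_i$ under $\Pi$ and mean $r_i'-p_ih$ under $\Pi'$. So (4.5) yields

$$|p_ih+r_i-r_i'|\le\kappa|\pi_{t_i}h|\big(\sqrt{V_i}+\sqrt{V_i'}+|p_ih|\big).$$

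With $c_i=5\kappa^2(V_i+V_i'+|p_ih|^2)$, it follows that

$$|\pi_{t_i}h|^2\le|\pi_{t_{i-1}}h|^2+5(|r_i|^2+|r_i'|^2)+c_i|\pi_{t_i}h|^2.$$

Whenever $\max_ic_i\le\frac12$, iteration gives

$$|h|^2\le5\exp\Big(2\sum_ic_i\Big)\sum_i(|r_i|^2+|r_i'|^2). \tag{4.6}$$

Let $N\to\infty$. Since $E\sum_iV_i\le\mathcal E$, the sums $\sum_ic_i$ are bounded in probability. Since $E\max_i|p_ie|^2\to0$, Doob's inequality shows that $\max_iV_i$, and hence $\max_ic_i$, tends to zero in probability.

Finally, $\sum_ir_i$ is the projection of $e$ onto the space of those $a\in L^2(P;H_T)$ for which each $p_ia$ is $\mathcal Y^0_{t_i}$-measurable. These spaces decrease with $N$. Their intersection consists of adapted elements, so it is orthogonal to $e$ by Lemma 2.1. Therefore $E\sum_i|r_i|^2\to0$, and (4.6) gives $h=0$.

To obtain (4.4), take $y$ and $y'$ conditionally independent given its right-hand side. Then $A$ has probability one, so the conditional law of each $\langle y,l\rangle$, $l\in L_T$, is a point mass. □

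4.2. *Proof of Theorem* 4.1. The first assertion follows from Theorem 3.1(ii). Assume $\mathcal E<\infty$, and let $\mathcal G'\subset\mathcal G$ be the right-continuous filtration generated by $x$ and $n$. Since $\mathcal E(\mathcal G')\le E|e|^2$, Lemma 2.1 gives a minimizer $e'$ for $\mathcal G'$. Then $n=(e-e')+(w+e')$ is a channel satisfying M3 and M4, with noise $w+e'$. Its output is a Wiener process in its own filtration. By Lemma 2.1 and Theorem 3.1(i),

$$I(x;n)=\tfrac12E|e-e'|^2<\infty. \tag{4.7}$$

Suppose $K$ is not discrete, so that $I=\infty$. With positive probability $K$ has prior mass zero. By (4.7) the conditional law of $x$ given $n$ is absolutely continuous with respect to the prior, so on this event $K$ has conditional mass zero too. Thus $\operatorname{Ent}(K\mid n)=\infty$, and (4.2) holds.

Suppose $K$ is discrete. By (4.4), $\mathcal G'=\mathcal G$, so $e'=0$ and $I(x;n)=\frac12\mathcal E$. Moreover $\sigma(y)=\sigma(n,K)$. The chain rule gives $I=I(x;n)+\operatorname{Ent}(K\mid n)$, which is (4.2).

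Now let $I<\infty$. The implication (b)$\Rightarrow$(a) follows from (4.2).

(c)$\Rightarrow$(b). Take $y,y'$ conditionally independent given the restriction of $n$ to $L_T$. Consider an event $\{K=j,K'=k\}$ with $\|f_j-f_k\|_T=\infty$. On it, Lemma 4.4 gives $\|y-y'\|_t=0$ for rational $t<\tau_{jk}$. But on $L_T$, $y-y'$ agrees with $\hat u-\hat u'\in f_j-f_k+H$. By (c), $\tau_{jk}>0$ and $\|y-y'\|_t\to\infty$ as $t\uparrow\tau_{jk}$. So the event is null, and $K_T=K'_T$ a.s. Hence $K_T$ is a function of the restriction of $n$ to $L_T$, and (4.4) gives (b).

(a)$\Rightarrow$(c). Write $\tau=\tau_{jk}$. The function $\|f_j-f_k\|_t$ is finite and continuous before $\tau$, and infinite after it. If it is discontinuous, then $f_j-f_k$ agrees with an element of $H$ on $\bigcup_{s<\tau}L_s$. By the Cameron–Martin theorem, the laws of $y$ given $K=j$ and given $K=k$ are then equivalent on $\mathcal C=\bigvee_{s<\tau}\mathcal Y^0_s$, which is trivial if $\tau=0$. So under $P(\,\cdot\mid K\in\{j,k\})$, the entropy $\theta$ of $K$ given $\mathcal C$ is positive.

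Take $s<\tau<t$, with $s=0$ if $\tau=0$ and $t=1$ if $\tau=1$. Since $K_t$ distinguishes $j$ from $k$,

$$I_t-I_s\ge\operatorname{Ent}(K_t\mid\mathcal Y^0_s)\ge\theta\,P(K\in\{j,k\}).$$

Thus $I_t$ jumps at $\tau$, and (a) fails by (3.1). □

4.3. *Proof of Theorem* 4.2. If $K$ is not discrete, both sides of (4.3) are infinite. If it is discrete, it is a function of $y$ at every positive signal to noise ratio. Then $I=\operatorname{Ent}(K)+I(x;y\mid K)$, and $\tilde\varepsilon^2$ is the average of the errors on the individual cosets. After conditioning and translating, we may therefore assume $x\in H$.

As in [6], we use the signal to noise ratio as time. Let $Y_\beta=\beta x+B_\beta$, $0\le\beta\le\gamma$, where $B$ is an independent $\Omega$-valued Brownian motion with $B_1\sim\mu$. Identify its Cameron–Martin space with $L^2([0,\gamma];H)$, so that the signal is the constant function $x$.

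The bridge $(Y_s-sY_\beta/\beta)_{s\le\beta}$ is independent of $(x,Y_\beta)$. Hence $I(x;Y)=I$, and every predictable $H$-valued process $v$ satisfies $E|x-v_\beta|^2\ge\tilde\varepsilon^2(\beta)$. If $\int_0^\gamma\tilde\varepsilon^2<\infty$, a jointly measurable version of the posterior mean of $x$ given $Y_\beta$ attains equality for almost every $\beta$. In either case the causal error of this channel is $\int_0^\gamma\tilde\varepsilon^2(\beta)\,d\beta$, and Theorem 3.1(i) gives (4.3). □

4.4. *Proof of Theorem* 4.3. By (4.2), $J=I-\frac12\mathcal E$ lies in $[0,\operatorname{Ent}(K)]$. We must attain every value in this interval.

First we construct mutually orthogonal subspaces $D_1,D_2,\dots$ of $\Omega^*$, each spanned by an infinite orthonormal sequence, such that:

1. their sum is dense in $H$;
2. each $f_k$ is a bounded functional, for the norm of $H$, on each $D_m$;
3. $f_j-f_k$ has norm at least $1$ on $D_m$ whenever $j<k\le m$.

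Fix a sequence in $\Omega^*$ which is dense in $H$. At step $i$, let $V$ be the finite-dimensional span of all earlier choices. Each $f_j-f_k$ is unbounded on $\Omega^*\cap V^\perp$. So we can choose a finite-dimensional $F_i\subset\Omega^*\cap V^\perp$ on which all $f_j-f_k$, $j<k\le i$, have norm at least $1$, and such that $V+F_i$ contains the $i$th term of the sequence. Then choose orthonormal $l_{1,i},\dots,l_{i,i}\in\Omega^*$ which are orthogonal to $V+F_i$ and annihilated by all $f_k$ with $k\le i$. The spaces $D_m=F_m+\operatorname{span}\{l_{m,i}:i\ge m\}$ have properties 1–3.

Each $D_m$ can be *swept* continuously during any prescribed time interval. To do so, identify its orthonormal basis with the Haar system, so that $D_m$ becomes the space of dyadic step functions on $[0,1]$. Then run through the subspaces of functions supported in $[0,r]$, $0\le r\le1$.

Sweep $D_m$ during $[1-2^{1-m},1-2^{-m}]$, for $m=1,2,\dots$, retaining what has already been swept, and put $L_1=\Omega^*$. By property 1 this is a time structure. By properties 2 and 3, $\|f_j-f_k\|_t$ is finite for $t<1$ and tends to infinity as $t\uparrow1$. Theorem 4.1 gives $J=0$, so $I_t$ is continuous.

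For this structure put $\varphi(s)=\operatorname{Ent}(K\mid\mathcal Y^0_s)$. For $s<t$ we have $0\le\varphi(s)-\varphi(t)\le I_t-I_s$. So $\varphi$ decreases continuously from $\varphi(0)=\operatorname{Ent}(K)$ to $\varphi(1)=0$.

Now fix $s<1$ and $m$ with $s<1-2^{-m}$, and modify the time structure as follows. Keep $L_t$ for $t\le s$. For each $i>m$, sweep $D_i$ during

$$[\,s+2^{m-i-1}(1-s),\ s+2^{m-i}(1-s)\,].$$

In the remaining time complete the original sweep of $D_1+\dots+D_m$, and put $L_1=\Omega^*$. The projections are continuous at $s$, because the projections onto $\overline{\sum_{i\ge N}D_i}$ tend strongly to zero.

In the new structure $K_t$ is constant for $t\le s$, by property 2, and equals $K$ for $t>s$, by property 3. Applying (3.6) to partitions containing $s$ gives $J=\varphi(s)$. Together with the case $J=0$, this covers $[0,\operatorname{Ent}(K)]$. □
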